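\documentclass[12pt,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathsf{E}}
\newcommand{\CF}{\mathcal{C}_{FB}}
\newcommand{\CN}{\mathcal{C}_{NF}}
\newcommand{\CM}{\mathcal{C}_{MC}}

\begin{document}

\title{The Three Node Wireless Network: Capacity Results and the Value of Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the three node Gaussian network with half-duplex nodes and a total power constraint. Lai, Liu, and El Gamal proposed a feedback strategy for this network and showed that its gain over decode-and-forward disappears at low and at high signal-to-noise ratio. We examine the corresponding question for the capacity. We prove a converse that allows any number of rounds of interaction among the three nodes. Over an explicit, unbounded range of channel gains, it shows that decode-and-forward achieves the capacity at every power, so that feedback is useless. We then show that this conclusion does not extend to all gains, even asymptotically. When the two links leaving the source are nearly equal and the third link is weaker, noisy feedback strictly increases the capacity, and the increase persists at both low and high power. We also obtain capacity results for the multicast channel and for the classical full-duplex Gaussian relay channel.
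\end{abstract}

\section{Introduction}

Wireless terminals overhear one another, and so they can cooperate. The smallest network in which this happens has three nodes, and its capacity is still poorly understood. The decode-and-forward (DF) and compress-and-forward (CF) strategies and the cut-set bound \cite{CE,HZ} determine the capacity of the Gaussian relay channel within a constant gap (see, e.g., \cite{Card}). The cut-set bound has been strictly improved \cite{WO,GN,EGN,GK}. To our knowledge, however, no upper bound has been shown to meet an achievable rate when the noises are independent and all three gains are nonzero. A recently proposed general formula \cite{Pon} was refuted in \cite{Shiu}.

Lai, Liu, and El Gamal \cite{LLG} let every node transmit, so that feedback is noisy and consumes time and power. They showed that their feedback strategy has the same low power slope and the same high power offset as DF \cite[Theorems~3 and~4]{LLG}, and they gave similar asymptotics for multicast \cite[Theorem~5]{LLG}. These theorems compare particular strategies. Our results concern all codes. Write $a$, $b$, $c$ for the source-relay, source-destination, and relay-destination power gains. We make the following contributions.

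\begin{enumerate}
\item We derive an upper bound that holds under arbitrary interaction, and use it to find the exact capacity of the feedback-relay channel over a range of gains. For example, if $a>b$ and
\[
c\le \frac{a(a-b)}{2b\,(1+\log(a/b))},
\]
then DF is optimal at every power. At low power the factor $1+\log(a/b)$ can be dropped, and the resulting range is the best possible up to an absolute constant when $a\ge 2b$.
\item We show that the gain in capacity from feedback need not vanish at low or high power. If $a=b\ge 2c$, the relay is useless without feedback, whereas with feedback it improves both the slope and the offset.
\item We show that DF achieves the capacity of the full-duplex Gaussian relay channel whenever $a\ge 2b+c$.
\item For multicast, we show that the slope found in \cite{LLG} is optimal over a range of gains. For $a=b$ we determine exactly when the receivers benefit from cooperating.
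\end{enumerate}

Section~\ref{sec:model} fixes the model. Sections~\ref{sec:relay} and~\ref{sec:mc} treat the relay and multicast channels, and Section~\ref{sec:conc} lists what remains open. The proofs appear in the Appendices.

\section{The Three Node Wireless Network}\label{sec:model}

We use the model of \cite{LLG} with a single message.

\begin{enumerate}
\item In slot $k$, a listening node-$j$ receives $Y_j(k)=\sum_{i\ne j}h_{ji}X_i(k)+Z_j(k)$. The noises are independent standard Gaussian variables, and $h_{ij}=h_{ji}\neq 0$. We put
\[
a=h_{12}^2,\qquad b=h_{13}^2,\qquad c=h_{23}^2 .
\]
\item In each slot a node either transmits or listens. The six useful network states are
\[
\begin{array}{lll}
m_1:\ 1\to 2,3, & m_2:\ 1,2\to 3, & m_3:\ 1,3\to 2,\\
m_4:\ 2\to 1,3, & m_5:\ 3\to 1,2, & m_6:\ 2,3\to 1 .
\end{array}
\]
The sequence of states is arbitrary, but it is fixed in advance as part of the code, as in the strategies of \cite{LLG}. We do not consider signalling through random switching \cite{Kra}. In every state the nodes can absorb the signs of the $h_{ij}$, so we take these to be positive.
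\item For each state, the expected total transmit power, averaged over the slots in that state, is at most $P$.
\item Node-$1$ holds a uniform message $W$. Its input is a function of $W$ and its past observations. The inputs of the other nodes are functions of their own past observations.
\item The capacity is denoted by $\CF$ when node-$3$ must decode $W$, and by $\CM$ when nodes $2$ and $3$ both must. The no-feedback capacity $\CN$ is defined like $\CF$, with only $m_1$ and $m_2$ allowed.
\item Logarithms are natural, $C(x)=\frac12\log(1+x)$, and $C_x=C(xP)$. The \emph{slope} of a rate $R(P)$ is $\liminf_{P\to0}2R(P)/P$. We write $g_+=\max\{a,b\}$ and $g_-=\min\{a,b\}$. For $a\ne b$ we set
\begin{equation}
\mu=\frac{g_-}{g_+-g_-},\qquad c^*=\frac{g_+(g_+-g_-)}{g_-}.
\end{equation}
\end{enumerate}

Multiplying $a,b,c$ by a constant and dividing $P$ by it changes nothing, so one gain may be normalized to $1$.

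\section{The Feedback-Relay Channel}\label{sec:relay}

Here node-$2$ is the relay and node-$3$ the destination. We first recall the DF rate.

\begin{lem}[see \cite{HZ} and {\cite[Lemma~1]{LLG}}]\label{lem:df}
We have $\CF\ge\CN\ge R_{DF}$, where
\begin{equation}\label{eq:df}
R_{DF}=\max_{\substack{0\le t\le1\\ 0\le Q\le P}}\min\Bigl\{tC_a+(1-t)C(bQ);\ tC_b+(1-t)C\bigl((b+c)P-cQ\bigr)\Bigr\}.
\end{equation}
\end{lem}

In state $m_2$ the source spends power $Q$ on new data, and the remaining power is split between source and relay in the ratio $b:c$ for beamforming. If $a\le b$, then $R_{DF}$ is the relay-off rate $C_b$, with slope $S_{DF}=b$. If $a>b$, its slope is
\begin{equation}\label{eq:sdf}
S_{DF}=\frac{a(b+c)}{a+c}.
\end{equation}
Indeed, $Q=0$ and $t=(b+c)/(a+c)$ attain this value. Averaging the two terms of \eqref{eq:df} with weights in the ratio $c:a$ and using $C(x)\le x/2$ gives the reverse inequality.

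The closest earlier converse is that of El Gamal, Gohari, and Nair \cite{EGN}, which builds on \cite{GN}. It compares the two receivers through the sum identity of \cite{CK}, conditioning on the relay's past and the destination's future. Like \cite{Zhang,WO}, it subtracts from the multiple-access cut the rate that the relay spends on describing its own noise. We keep both ideas. That choice of past and future, however, relies on information flowing only from the relay to the destination. To allow feedback, we order the slots in the sum identity according to which of the two nodes is transmitting. The successive transmissions then reveal more and more about each broadcast slot, and only some of these increments enter the rate. The next lemma controls an arbitrary selection of increments, with no dependence on their number.

\begin{lem}\label{lem:cmp}
Let $G_0,\dots,G_m$ be random vectors, each a function of the next, and let $W$ be a function of $G_m$. Let $X$ be a square-integrable function of $(W,G_0)$, and put $A=\sqrt a X+Z$ and $B=\sqrt bX+Z'$, where $(Z,Z')$ is a standard Gaussian pair independent of $(W,G_0)$. Suppose that $A$ and $B$ are conditionally independent given $G_m$, and that
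\[
u=I(A;G_m|W,G_0),\qquad u'=I(B;G_m|W,G_0)
\]
are finite. Then, for every $\mathcal K\subseteq\{1,\dots,m\}$,
\begin{equation}
(b-a)\sum_{k\in\mathcal K}\bigl[I(A;G_k|G_{k-1})-I(B;G_k|G_{k-1})\bigr]\le bu+au'.
\end{equation}
\end{lem}
\begin{IEEEproof}See Appendix~\ref{app:cmp}.\end{IEEEproof}

This leads to the following upper bound.

\begin{thm}\label{thm:ub}
Let $a\ne b$, $\rho\ge0$, and $\theta=\rho\mu$. Define
\begin{align*}
\Phi_1&=\rho\, C_{g_+}+C_b, &
\Phi_2&=\max_{0\le Q\le P}\bigl\{\rho\, C(bQ)+C((b+c)P-cQ)\bigr\},\\
\Phi_4&=2\theta\, C_{(a+b)/2}, &
\Phi_3&=\max_{0\le Q\le P}\bigl\{\rho\, C(aQ)+\theta\, C(c(P-Q))\bigr\}.
\end{align*}
\begin{enumerate}
\item If $\theta\le1$, then $(1+\rho)\,\CN\le\max\{\Phi_1,\Phi_2\}$.
\item If $\theta\le\min\{1,\frac{b+c}{a+c}\}$, then $(1+\rho)\,\CF\le\max\{\Phi_1,\Phi_2,\Phi_3,\Phi_4\}$.
\end{enumerate}
\end{thm}
\begin{IEEEproof}See Appendix~\ref{app:ub}.\end{IEEEproof}

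The cut-set bound would have $C_{a+b}$ in $\Phi_1$. Theorem~\ref{thm:ub} replaces it with the rate of the better receiver alone, which allows the bound to meet $R_{DF}$.

\begin{thm}\label{thm:cap}
Let $a\neq b$.
\begin{enumerate}
\item If $c\le c^*$, then $\CN=R_{DF}$ for every $P$.
\item If $a>b$, then $\CF=R_{DF}$ in each of the following cases:
\begin{enumerate}
\item $c\le c^*/(2+2\log(a/b))$ and $P$ is arbitrary;
\item $c\le c^*/2$ and $aP\le1$;
\item $(1+c/b)^2<(a/b)^{(a-b)/b}$ and $P$ is sufficiently large.
\end{enumerate}
\item If $a<b$ and $c\le c^*/2$, or if $2a\le b$ and $c\le c^*$, then $\CF=C_b$ for every $P$.
\end{enumerate}
\end{thm}
\begin{IEEEproof}See Appendix~\ref{app:cap}.\end{IEEEproof}

In these ranges, the asymptotic equality of two achievable rates in \cite{LLG} becomes an exact capacity formula at finite power. For instance, case 2a) covers a relay placed midway between source and destination, for every path loss exponent of at least $3$. Pillai and Prabhakaran \cite{PP} found a related effect in the Gaussian broadcast channel, where sufficiently noisy passive feedback can be useless.

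The next result shows that $c^*$ is the right scale. Its first part uses linear relaying, in the manner of \cite{EMZ} (see also \cite{KEL}), with the weaker receiver assisting the stronger one.

\begin{thm}\label{thm:sharp}
\begin{enumerate}
\item If $c\ge25g_+^2/g_-$, then the slope of $\CF$ exceeds $S_{DF}$. States $m_1,m_2,m_3$ suffice for this.
\item If $a<b$ and $c>c^*+2b$, then $\CN>C_b$ for all large $P$.
\end{enumerate}
\end{thm}
\begin{IEEEproof}See Appendix~\ref{app:sharp}.\end{IEEEproof}

Thus, when $g_+\ge2g_-$, the slope $S_{DF}$ is optimal for $c\le c^*/2$ and suboptimal for $c\ge50c^*$. When $2a\le b$, the largest $c$ for which the relay is useless at every power lies between $c^*$ and $c^*+2b$.

It is natural to hope that, for all gains, $\CF$ and $\CN$ have the same slope and differ by $o(1)$ at high power. We now disprove both statements. Achievable rates with partial feedback were given in \cite{GB,BW}. Separating two capacities also requires a sharp converse without feedback, and here the feedback must be paid for.

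Take $a=b=1$. The source sends many independent short blocks, each at a rate slightly above the capacity of its links. Occasionally the noise is so favorable that the destination can almost decode a block, and it acknowledges that block. The two receivers have equal average uncertainty. On the unacknowledged blocks, therefore, the relay knows \emph{more} than the destination, and DF becomes useful. The idea is related to incremental relaying \cite{LTW} and to stop feedback \cite{PPV}, with fluctuations of the noise in the role of fading.

For one block, let $S$ be uniform on $\{1,\dots,M\}$. Send it in state $m_1$ with a length-$n$ random codebook that has i.i.d.\ $\mathcal N(0,P)$ entries and is known to all nodes. Let $\mathbf Y_2,\mathbf Y_3$ be the outputs. All posteriors and information quantities for this block are conditioned on the codebook. Put
\[
p=\frac{P}{1+P},\qquad \ell_k=-\log \Pr(S|\mathbf Y_k),\qquad D=nC_1-I(S;\mathbf Y_3)\ge0 .
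\]

\begin{lem}\label{lem:flag}
For every $K>0$ there is a $K'$ with the following property. For every $P>0$ one can choose $n$, $M$, and a flag $F\in\{0,1\}$ determined by $\mathbf Y_3$ and the codebook, such that
\[
np\le K',\qquad H(S|\mathbf Y_3)\le K',\qquad \E[F\ell_3]\le1,\qquad \E[F\ell_2]\ge K(1+D).
\]
\end{lem}
\begin{IEEEproof}See Appendix~\ref{app:flag}.\end{IEEEproof}

\begin{thm}\label{thm:gain}
For every $\gamma>0$ there is a $\delta>0$ such that the following hold for every $P>0$.
\begin{enumerate}
\item If $c\ge\gamma g_-$, then $\CF\ge C_{g_-}+\delta\,\frac{g_-P}{1+g_-P}$.
\item If $2c\le g_+$, then $\CN\le C_{g_+}$.
\item If $\gamma g_-\le c\le g_+/2$ and $g_+\le(1+\delta)g_-$, then
\begin{equation}\label{eq:gap}
\CF-\CN\ge\frac{\delta}{2}\cdot\frac{g_-P}{1+g_-P}.
\end{equation}
\end{enumerate}
\end{thm}
\begin{IEEEproof}See Appendix~\ref{app:gain}.\end{IEEEproof}

The right side of \eqref{eq:gap} is linear in $P$ at low power and tends to $\delta/2$ at high power. For $a=b\ge2c$, all three strategies compared in \cite{LLG} reduce to the relay-off rate \cite[Theorem~1]{LLG}, so each is strictly suboptimal there. Our value of $\delta$ is small, and we have not tried to optimize it. Note also that our acknowledgments are used by the source. The network model permits this, but the feedback strategy of \cite{LLG} does not exploit it.

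Lemma~\ref{lem:cmp} also applies to the classical full-duplex channel without feedback,
\begin{equation}\label{eq:fd}
Y_2=\sqrt aX_1+Z_2,\qquad Y_3=\sqrt bX_1+\sqrt cX_2+Z_3,
\end{equation}
with average power $P$ at each transmitter. For this channel our ordering of the slots is that of \cite{EGN}, and the new point is that the resulting bound meets the DF rate of \cite{CE}.

\begin{thm}\label{thm:fd}
If $a\ge2b+c$, then for every $P$ the capacity of \eqref{eq:fd} equals the DF rate
\[
\max_{0\le r\le1}\min\bigl\{C(a(1-r^2)P);\ C((b+c+2r\sqrt{bc})P)\bigr\}.
\]
\end{thm}
\begin{IEEEproof}See Appendix~\ref{app:fd}.\end{IEEEproof}

For example, when $aP=4$ and $bP=cP=1$, the capacity is exactly one bit per channel use. The cut-set bound gives about $1.035$ bits.

\section{The Multicast Channel}\label{sec:mc}

Now both receivers must decode, and we may assume $a\ge b$. In the DF multicast strategy of \cite{LLG}, node-$2$ decodes first and then beamforms with the source. This achieves
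\begin{equation}\label{eq:mc}
R_{MC}=\frac{C_aC_{b+c}}{C_a+C_{b+c}-C_b},
\end{equation}
whose slope is \eqref{eq:sdf}. Jain, Kulkarni, and Verd\'u \cite{JKV} used cut-set arguments to show that DF is optimal for some gains in a wideband fading version of this problem. Part 1) below is an elementary observation of the same kind. Parts 2) and 3) rest on Section~\ref{sec:relay}.

\begin{thm}\label{thm:mc}
\begin{enumerate}
\item If $(C_{a+c}-C_a)(C_{b+c}-C_b)\le C_aC_b$, then $\CM=R_{MC}$. For any gains, this condition holds once $P$ is large enough.
\item If $a>b$ and $c\le c^*/2$, then $\CM$ has slope $a(b+c)/(a+c)$.
\item If $a=b$, then $\CM>C_b$ if and only if $c>b(1+bP)$.
\end{enumerate}
\end{thm}
\begin{IEEEproof}See Appendix~\ref{app:mc}.\end{IEEEproof}

As $P\to0$, the condition in part 1) requires $c\le\sqrt{ab}$. For large $a/b$, part 2) extends the optimality of the slope in \cite[Theorem~5]{LLG} to $c$ of order $a^2/b$.

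\section{Conclusions}\label{sec:conc}

We have found the capacity of the three node network over explicit ranges of gains, with no restriction on the interaction among the nodes. In these ranges feedback gives no gain. We have also found gains for which it increases the capacity at every power, including both limits.

We have not determined the capacity for all gains. We do not know whether the logarithm in case 2a) of Theorem~\ref{thm:cap} is needed. It also remains open whether feedback heard only by the relay can raise the capacity above $\CN$, since Theorem~\ref{thm:sharp} shows only that it can beat DF.

\appendices

\section{Proof of Lemma~\ref{lem:cmp}}\label{app:cmp}

We use the I-MMSE formula \cite{GSV,PV}. Let $U=(U_1,U_2)$ be square-integrable, and let $O_i=\sqrt{\gamma_i}U_i+N_i$, where $(N_1,N_2)$ is standard Gaussian and independent of $(U,G)$. Then $I(U;O|G)$ is differentiable in $(\gamma_1,\gamma_2)\in(0,\infty)^2$, with
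\begin{equation}\label{eq:immse}
\frac{\partial}{\partial\gamma_i}I(U;O|G)=\frac12\E\bigl(U_i-\E[U_i|O,G]\bigr)^2 .
\end{equation}

Let $N,N'$ be standard Gaussian variables independent of each other and of everything else. For $0<t<1$ put
\[
A_t=tA+\sqrt{t(1-t)}\,N,\qquad B_t=(1-t)B+\sqrt{t(1-t)}\,N',
\]
\[
\alpha=\frac{A-A_t}{1-t}=\sqrt aX+\xi,\qquad \beta=\frac{B-B_t}{t}=\sqrt bX+\xi' .
\]
Here $\xi=Z-\sqrt{t/(1-t)}\,N$ and $\xi'=Z'-\sqrt{(1-t)/t}\,N'$. The variable $\xi$ is uncorrelated with $tZ+\sqrt{t(1-t)}N$, so it is independent of $(W,G_0,A_t)$. Likewise $\xi'$ is independent of $(W,G_0,B_t)$.

Let $\E_k$ denote conditional expectation given $(G_k,A_t,B_t)$. The conditioning increases with $k$, so $\Pi=\sum_{k\in\mathcal K}(\E_k-\E_{k-1})$ is an orthogonal projection in $L^2$. Define
\begin{align*}
f(t)&=\sum_{k\in\mathcal K}I(A_t,B_t;G_k|G_{k-1})\\
&=\sum_{k\in\mathcal K}\bigl[I(A,B;A_t,B_t|G_{k-1})-I(A,B;A_t,B_t|G_k)\bigr].
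\end{align*}
Apply \eqref{eq:immse} with $\gamma_1=t/(1-t)$ and $\gamma_2=(1-t)/t$. Since $\Pi A_t=\Pi B_t=0$,
\[
2f'(t)=\frac{\|\Pi A\|^2}{(1-t)^2}-\frac{\|\Pi B\|^2}{t^2}=\|\Pi\alpha\|^2-\|\Pi\beta\|^2 .
\]
For any $x,y\in L^2$,
\[
(b-a)(\|x\|^2-\|y\|^2)=\|\sqrt b\,x-\sqrt a\,y\|^2-\|\sqrt a\,x-\sqrt b\,y\|^2 .
\]
The signal $X$ cancels in $\sqrt b\,\alpha-\sqrt a\,\beta$, and $\Pi=\Pi\E_m$. With $\zeta=\E_m\xi$ and $\zeta'=\E_m\xi'$, we therefore get
\[
2(b-a)f'(t)\le\|\sqrt b\,\zeta-\sqrt a\,\zeta'\|^2 .
\]

Given $G_m$, the input $X$ is fixed and the pairs $(A,N)$ and $(B,N')$ are independent. Hence $\zeta=\E[\xi|G_m,A_t]$, $\zeta'=\E[\xi'|G_m,B_t]$, and
\[
\E[\zeta\zeta']=\E\bigl[\E[\xi|G_m]\,\E[\xi'|G_m]\bigr]=\E[\xi\xi']=0 .
\]
It follows that
\begin{equation}\label{eq:fprime}
(b-a)f'(t)\le\tfrac b2\|\zeta\|^2+\tfrac a2\|\zeta'\|^2 .
\end{equation}
The function $t\mapsto I(A_t;G_m|W,G_0)$ takes values in $[0,u]$. By the same computation as for $f$, its derivative is
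\[
\tfrac12\bigl\|\E[\alpha|G_m,A_t]-\E[\alpha|W,G_0,A_t]\bigr\|^2=\tfrac12\|\zeta\|^2 .
\]
Thus $\frac12\int_0^1\|\zeta\|^2dt\le u$, which is a form of F\"ollmer's entropy formula \cite{Fol}. Symmetrically, $\frac12\int_0^1\|\zeta'\|^2dt\le u'$.

It remains to find the endpoint values of $f$. We have
\[
I(A_t;G_k|G_{k-1})\le I(A_t,B_t;G_k|G_{k-1})\le I(A;G_k|G_{k-1})+I(B;B_t).
\]
As $t\to1$, $A_t\to A$ and $I(B;B_t)\to0$. Lower semicontinuity of mutual information then gives $f(t)\to\sum_{\mathcal K}I(A;G_k|G_{k-1})$. Similarly $f(t)\to\sum_{\mathcal K}I(B;G_k|G_{k-1})$ as $t\to0$. Integrating \eqref{eq:fprime} proves the lemma.

\section{Proof of Theorem~\ref{thm:ub}}\label{app:ub}

Fix a code of length $N$. All mutual informations below are finite, because every output is a square-integrable signal plus fresh Gaussian noise.

\subsection{Enhanced observations}

Split each $m_6$ slot into two steps, and count every other slot as one step. Number the steps $1,\dots,n$. Assign to step $k$ a type and two variables $A_k,B_k$ as follows.
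\[
\begin{array}{l|c|c|c}
\text{state}&\text{type}&A_k&B_k\\ \hline
m_1&2&Y_2&Y_3\\
m_2&2&\emptyset&Y_3\\
m_3&3&Y_2&\emptyset\\
m_4&2&(Y_1,Y_3)&A_k\\
m_5&3&(Y_1,Y_2)&A_k\\
m_6,\text{ first step}&2&\sqrt{a+b}\,X_2+Z&A_k\\
m_6,\text{ second step}&3&\sqrt{a+b}\,X_3+Z'&A_k
\end{array}
\]
In $m_6$, the noises $Z,Z'$ are independent standard Gaussian variables. We realize $Y_1$ as the combination of the two outputs with weights $\sqrt{a/(a+b)}$ and $\sqrt{b/(a+b)}$.

Call the steps in $m_4,m_5,m_6$ \emph{public}, and the others \emph{private}. At step $k$, $X_1$ is a function of $W$ and the earlier public outputs, $X_2$ is a function of $A^{k-1}$, and $X_3$ is a function of $B^{k-1}$. Define
\begin{align*}
M_k&=B_k, & z_k&=I(M_k;A^{k-1}|W,B^{k-1}), & V_{kk}&=A^{k-1} &&\text{for type 2},\\
M_k&=A_k, & z_k&=I(M_k;B^{k-1}|W,A^{k-1}), & V_{kk}&=B^{k-1} &&\text{for type 3},
\end{align*}
and put $V_{jk}=(V_{jj},M_{j+1},\dots,M_k)$. For either type, $M_k$ is a function of $(W,V_{kk})$ and fresh noise. From now on, sums over $j$ run over private steps only.

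\subsection{Two structural facts}

First, for any variables $T$ and $U$ for which the terms are finite,
\begin{equation}\label{eq:sum}
I(T;A^k|U)-I(T;B^k|U)=\sum_{j\le k}\bigl[I(T;A_j|U,V_{jk})-I(T;B_j|U,V_{jk})\bigr].
\end{equation}
To see this, we build a path from $A^k$ to $B^k$ that makes each move $(V_{jk},A_j)\to(V_{jk},B_j)$, $1\le j\le k$, exactly once. Given the path for $k-1$, append $M_k$ to all its members and add one move:
\begin{align*}
&A^k\to(A^{k-1},B_k)\to\cdots\to(B^{k-1},B_k) &&\text{if $k$ has type 2},\\
&(A^{k-1},A_k)\to\cdots\to(B^{k-1},A_k)\to B^k &&\text{if $k$ has type 3}.
\end{align*}
Telescoping $I(T;\cdot\,|U)$ along the path gives \eqref{eq:sum}, since public moves change nothing.

Second, for private $j\le k$,
\begin{equation}\label{eq:rect}
A^k\text{ and }B^k\text{ are conditionally independent given }(W,V_{jk}).
\end{equation}
This is a variant of the familiar fact that public interaction preserves conditional independence (cf.\ \cite{HW}). The conditioning fixes $W$ and all public outputs up to step $k$, and hence all inputs $X_1$. The joint density is a product of Gaussian factors. Each output of an $m_1$ step contributes a factor involving only that output. Any other step $i$ contributes a factor involving only $M_i$ and $V_{ii}$. If $i>j$, then $M_i$ is fixed, so this factor depends only on $A^k$ or only on $B^k$.

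Now let $i\le j$, and suppose that $j$ has type 2, so that $A^{j-1}$ is fixed. If $i$ has type 2, the factor depends only on $B_i$. If $i$ has type 3, then $i<j$ and the factor depends only on $B^{i-1}$. The case where $j$ has type 3 is symmetric. The conditional density thus factorizes, which proves \eqref{eq:rect}.

For private $j<k$, fact \eqref{eq:rect} at time $k-1$ gives $I(B_j;M_k|W,V_{j,k-1})=0$ when $k$ has type 2, and $I(A_j;M_k|W,V_{j,k-1})=0$ when $k$ has type 3. For $k$ of type 2, \eqref{eq:sum} now yields
\begin{equation}\label{eq:z}
z_k=I(M_k;A^{k-1}|W)-I(M_k;B^{k-1}|W)=\sum_{j<k}I(A_j;M_k|W,V_{j,k-1}),
\end{equation}
and the symmetric formula holds for type 3. Put $u_j=I(A_j;V_{jn}|W,V_{jj})$ and $u_j'=I(B_j;V_{jn}|W,V_{jj})$. By the chain rule,
\begin{equation}\label{eq:u}
\sum_ju_j=\sum_{k\text{ of type }2}z_k,\qquad \sum_ju'_j=\sum_{k\text{ of type }3}z_k .
\end{equation}

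\subsection{The first bound}

Let $\Delta_{jk}=I(A_j;M_k|V_{j,k-1})-I(B_j;M_k|V_{j,k-1})$. If $k$ has type 3, then $I(W;B_k|B^{k-1})=0$. If $k$ has type 2, then \eqref{eq:z} and \eqref{eq:sum} give
\begin{align*}
I(W;B_k|B^{k-1})-I(W;B_k|A^{k-1})&=I(M_k;A^{k-1})-I(M_k;B^{k-1})-z_k\\
&=\sum_{j<k}\Delta_{jk}-z_k .
\end{align*}
Moreover, $I(W;B_k|A^{k-1})=0$ for public steps of type 2. Summing over $k$ and using \eqref{eq:u}, we obtain
\[
I(W;B^n)=\sum_j\beta_j,\qquad
\beta_j=I(W;B_j|V_{jj})+\sum_{k>j,\text{ type }2}\Delta_{jk}-u_j .
\]
We bound $\beta_j$ in each state. Let $P_j$ be the expected total power in the slot of step $j$.

\emph{State $m_2$.} Here $A_j$ is empty, so $\Delta_{jk}\le0$. Hence $\beta_j\le C(bQ_j)$, where $Q_j=\E(X_1-\hat X_1)^2$ and $\hat X_1=\E[X_1|A^{j-1}]$.

\emph{State $m_3$.} Here $B_j$ is empty and $V_{jj}$ determines $X_3$. With $Q_j=\E X_1^2$,
\[
\beta_j\le I(A_j;W,V_{jn}|V_{jj})-u_j=I(W;A_j|V_{jj})\le C(aQ_j).
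\]

\emph{State $m_1$.} By \eqref{eq:rect}, Lemma~\ref{lem:cmp} applies to $A_j$, $B_j$, and the sequence $V_{jj},\dots,V_{jn},(V_{jn},W)$. If $a<b$, it gives
\[
\beta_j\le I(W;B_j|V_{jj})+\frac{bu_j+au_j'}{b-a}-u_j=I(W;B_j|V_{jj})+\mu(u_j+u_j').
\]
If $a>b$, let $\Delta_{j,n+1}=I(A_j;W|V_{jn})-I(B_j;W|V_{jn})$. The chain rule gives
\[
\sum_{k=j+1}^{n+1}\Delta_{jk}=I(W;A_j|V_{jj})+u_j-I(W;B_j|V_{jj})-u_j' .
\]
Let $\mathcal K$ consist of $n+1$ and the steps $k>j$ of type 3. By the lemma, $-\sum_{\mathcal K}\Delta_{jk}\le(bu_j+au'_j)/(a-b)$. Therefore
\begin{equation}\label{eq:strong}
\beta_j=I(W;A_j|V_{jj})-u_j'-\sum_{k\in\mathcal K}\Delta_{jk}\le I(W;A_j|V_{jj})+\mu(u_j+u_j').
\end{equation}

Since $B^n$ contains $Y_3^N$, these estimates and \eqref{eq:u} give
\begin{equation}\label{eq:first}
I(W;Y_3^N)\le\sum_{m_1}C(g_+P_k)+\sum_{m_2}C(bQ_k)+\sum_{m_3}C(aQ_k)+\mu\sum_kz_k ,
\end{equation}
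where $\sum_{m_l}$ runs over the steps $k$ in state $m_l$.

\subsection{The second bound and conclusion}

For a step of type 2, let $J_k(\gamma)=I(X_2;\sqrt\gamma X_2+Z|W,B^{k-1})$, with fresh noise $Z$. For type 3, use $X_3$ and $A^{k-1}$ instead. In states $m_1,\dots,m_6$ respectively,
\[
z_k=0,\quad J_k(c),\quad J_k(c),\quad J_k(a+c),\quad J_k(b+c),\quad J_k(a+b).
\]
By \eqref{eq:immse}, $J_k$ is nondecreasing and concave, with $J_k(0)=0$. Comparison with the linear estimator shows that $J_k(\gamma)-C(\gamma s)$ is nonincreasing in $\gamma$, where $s$ is the second moment of the input.

In a slot where node-$3$ listens, the corresponding term in the chain rule for $I(W;Y_3^N)$ is at most
\[
I(W,B^{k-1};Y_3)=I(X_1,X_2;Y_3)-J_k(c).
\]
In state $m_2$, orthogonality and the Cauchy--Schwarz inequality give
\[
\E(\sqrt bX_1+\sqrt cX_2)^2=bQ_k+\E(\sqrt b\hat X_1+\sqrt cX_2)^2\le bQ_k+(b+c)(P_k-Q_k).
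\]
Hence
\begin{equation}\label{eq:second}
\begin{split}
I(W;Y_3^N)\le{}&\sum_{m_1}C(bP_k)+\sum_{m_2}\bigl[C((b+c)P_k-cQ_k)-z_k\bigr]\\
&+\sum_{m_4}\bigl[C(cP_k)-J_k(c)\bigr].
\end{split}
\end{equation}

Add $\rho$ times \eqref{eq:first} to \eqref{eq:second}. Since $\theta\le1$, each slot contributes at most
\[
\begin{array}{ll}
m_1: & \rho\, C(g_+P_k)+C(bP_k),\\
m_2: & \rho\, C(bQ_k)+C((b+c)P_k-cQ_k),\\
m_3: & \rho\, C(aQ_k)+\theta\, C(c(P_k-Q_k)),\\
m_4,\ m_5: & C((b+c)P_k),\\
m_6: & 2\theta\, C((a+b)P_k/2).
\end{array}
\]
Only $m_4$ needs the further condition on $\theta$. That condition gives $\theta J_k(a+c)\le J_k(b+c)$, and we then use $J_k(b+c)-J_k(c)\le C((b+c)P_k)-C(cP_k)$.

Each expression in the list is concave in $(P_k,Q_k)$ and nondecreasing in $P_k$, and $0\le Q_k\le P_k$. Also $C_{b+c}\le\Phi_2$. Averaging within each state and applying Fano's inequality proves both parts.

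\section{Proof of Theorem~\ref{thm:cap}}\label{app:cap}

Normalize $b=1$.

\subsection{The case $a<1$}

Take $\rho=c$, so that $\theta=c/c^*\le1$ and $\Phi_1=(1+c)C_1$. Concavity of $C$ gives $\Phi_2\le\Phi_1$, and termwise comparison gives $\Phi_3\le\Phi_2$. This proves part 1) for $a<1$.

Next, $\Phi_4\le2\theta C_1\le\Phi_1$ whenever $2\theta\le1+c$. This holds if $c\le c^*/2$. It also holds if $2a\le1$, since then $\mu\le1$ and $\theta\le\min\{1,c\}$. Part 3) follows.

\subsection{The case $a>1$}

Put $d=a-1$ and $p=P/(1+P)$. Then $\mu=1/d$, $c^*=ad$, and $1+aP=(1+P)(1+dp)$. The substitution $y=(P-Q)/(1+P)$ gives
\begin{equation}\label{eq:diff}
2(\Phi_1-\Phi_2)=\min_{0\le y\le p}\Bigl\{\rho\log\frac{1+dp}{1-y}-\log(1+cy)\Bigr\}.
\end{equation}
This function of $\rho$ is continuous, strictly increasing, negative at $0$, and unbounded. Let $\rho$ be its root. Take $Q$ attaining $\Phi_2$, and choose $t\in[0,1]$ so that the two terms of \eqref{eq:df} are equal. This is possible because $C_a>C_1$ and $Q\le(1+c)P-cQ$. The common value $R$ satisfies $(1+\rho)R=t\Phi_1+(1-t)\Phi_2=\Phi_1$. Therefore
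\begin{equation}\label{eq:dual}
\Phi_1=\Phi_2\le(1+\rho)R_{DF}.
\end{equation}

We claim that
\begin{equation}\label{eq:theta}
\theta\le\frac{\log(1+cp)}{d\log(1+dp)}\qquad\text{and}\qquad\theta\le\frac{\max\{c,d-1\}}{ad}.
\end{equation}
The first bound is immediate from \eqref{eq:diff}. For the second, let $s=\max\{c,d-1\}$. On $[0,1)$,
\[
\frac sa\log\frac{1+dy}{1-y}\ge\log(1+sy),
\]
because both sides vanish at $0$ and their derivatives satisfy $s/(1+(d-1)y-dy^2)\ge s/(1+sy)$. Thus \eqref{eq:diff} is nonnegative at $s/a$, and so $\rho\le s/a$.

Since $d-1\le ad/2$, we get $\theta\le1$ when $c\le c^*$, which proves part 1). We also get $\theta\le\frac12$ in cases a) and b). In case c), the first bound in \eqref{eq:theta} gives $\theta\le\frac12$ for large $P$.

Assume from now on that $\theta\le\frac12$. If $c\ge d-1$, then $\frac{1+c}{a+c}\ge\frac12$. Otherwise \eqref{eq:theta} gives $\theta<\frac1a\le\frac{1+c}{a+c}$. So part 2) of Theorem~\ref{thm:ub} applies. By concavity,
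\[
\Phi_4\le2\theta(1+d/2)C_1=(2\theta+\rho)C_1\le\Phi_1 .
\]
In view of \eqref{eq:dual}, it remains to show that $\Phi_3\le\Phi_1$.

Let $\kappa=c(1+aP)/c^*$ and $x=c(P-Q)$. Then $\rho\log\frac{1+aQ}{1+aP}\le-\theta x/\kappa$, so
\[
2(\Phi_3-\rho C_a)\le\theta\max_{x\ge0}\{\log(1+x)-x/\kappa\}\le\theta\max\{0,\log\kappa\}.
\]
It therefore suffices to prove
\begin{equation}\label{eq:last}
\theta\log\kappa\le\log(1+P).
\end{equation}
In case b), $\kappa\le1$. In case c), the left side of \eqref{eq:last} is at most $\frac12\log P+O(1)$.

In case a), put $k=2+2\log a$ and $w=dp$. Then $\kappa\le(1+P)(1+w)/k$ and $cp\le aw/k$. If $1+w\le k$, then \eqref{eq:last} is clear. Otherwise, using $\frac12=\frac1k+\frac{\log a}k$,
\[
e^{w/2}\ge a\Bigl(1+\frac w2-\log a\Bigr)\ge\frac{aw}k+a\Bigl(1-\frac{\log a}k\Bigr)\ge\frac{aw}{k}+\frac{a}{1+\log a}\ge cp+1 .
\]
The first bound in \eqref{eq:theta} now gives $\theta\log(1+w)\le p/2\le\frac12\log(1+P)$. Adding $\theta\log(1+P)\le\frac12\log(1+P)$ proves \eqref{eq:last}.

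\section{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}

For part 1), normalize $g_-=1$ and write $g=g_+$. A strategy that spends total energy $2/S$ per nat achieves slope $S$, because for small $P$ each state can be padded with silent slots until its average power is $P$.

The source repeats a symbol of power $\epsilon$ in two slots. The weaker receiver observes $Y$ in the first slot and sends $Y/\sqrt{gc}$ in the second. (If $a=b$, node-$2$ plays this role.) The stronger receiver obtains the total signal-to-noise ratio
\[
x=g\epsilon+\frac{(\sqrt g+1/\sqrt g)^2}{1+1/g}\,\epsilon=(2g+1)\epsilon .
\]
Choose $x=1/(2g)$. The energy spent in the two slots is
\[
E=2\epsilon+\frac{1+\epsilon}{gc}=2\epsilon\Bigl(1+\frac{2g+1+x}c\Bigr)\le2\epsilon\Bigl(1+\frac{3.5g}c\Bigr).
\]
Coding over this channel gives slope $S'=\log(1+x)/E$. Since $\log(1+x)\ge x/(1+x/2)$ and $c\ge25g^2$,
\[
\frac{g}{S'}\Bigl(1+\frac1c\Bigr)\le\frac{4g+1}{4g+2}\Bigl(1+\frac{3.5g}c\Bigr)\Bigl(1+\frac1c\Bigr)<\frac{4g+1}{4g+2}\Bigl(1+\frac1{5g}\Bigr)\le1 .
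\]
If $a\le b$, then $S'>g=S_{DF}$, as required. If $a>b$, the relay decodes in this way and then beamforms the message with the source at low power. The reciprocal of the overall slope can be made arbitrarily close to
\[
\frac1{S'}+\frac1{1+c}<\frac{c}{a(1+c)}+\frac1{1+c}=\frac1{S_{DF}} .
\]

For part 2), use the CF rate of \cite[Lemma~1]{LLG} with equal time shares and relay power $x$:
\[
\frac12C\Bigl(bP+\frac{aP}{1+\sigma^2}\Bigr)+\frac12C(b(P-x)),\qquad
\frac1{\sigma^2}=\frac{1+bP}{1+(a+b)P}\cdot\frac{cx}{1+b(P-x)} .
\]
At $x=0$ this equals $C_b$, and its derivative has the sign of $\frac{acP}{1+(a+b)P}-b$. That sign is positive for large $P$ when $c>b(a+b)/a=c^*+2b$.

\section{Proof of Lemma~\ref{lem:flag}}\label{app:flag}

Let $\mathbf x(1),\dots,\mathbf x(M)$ be the codewords. Let $i(\mathbf x;\mathbf y)$ be the logarithm of the ratio of the channel density to the $\mathcal N(0,(1+P)I_n)$ density $q$, and put $i_k=i(\mathbf x(S);\mathbf Y_k)$ for $k=2,3$.

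The pair $(i_2-nC_1,\,i_3-nC_1)$ is a sum of $n$ i.i.d.\ pairs with components $\frac12(Y_k^2/(1+P)-Z_k^2)$. Factoring this difference of squares shows that each component is distributed as $\sqrt p$ times a product of two independent standard Gaussian variables. Given the input $X$, the two components are independent, with mean $(X^2-P)/(2+2P)$. So they have variance $p$ and correlation coefficient $p/2$.

For parameters $s,\tau>0$, set
\[
n=\lceil\tau/p\rceil,\qquad\sigma=\sqrt{np},\qquad M=\lceil e^{nC_1+s\sigma}\rceil,\qquad L=\log M .
\]
Write
\[
\Lambda_k=\frac1M\sum_{m=1}^Me^{i(\mathbf x(m);\mathbf Y_k)}=e^{i_k-L}+R_k ,
\]
and define $F=1$ exactly when $\Lambda_3>1+\sigma^2$. Given $S$, $\mathbf x(S)$, and the outputs, $R_k$ has mean at most $1$. Also
\[
\ell_k=L-i_k+\log\Lambda_k=\log(1+R_ke^{L-i_k}).
\]

Jensen's inequality, used as in channel resolvability \cite{Hay}, gives
\begin{equation}\label{eq:D}
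D=\E\log\Lambda_3\le\E\log(1+e^{i_3-L})\le\log2+\E(i_3-L)^+ .
\end{equation}
Next, $\ell_3\le\log(1+R_3)+(L-i_3)^+$. If $F=1$ and $i_3<L$, then $R_3>\sigma^2$. By the conditional Markov inequality,
\[
\E[F\ell_3]\le\log2+\frac{\E(L-i_3)^+}{\sigma^2}\le\log2+\frac{(s+1)\sigma+1}{\sigma^2}.
\]
This is at most $1$ for large $\tau$, uniformly in $P$.

Given the codebook, $\Lambda_2$ is the density of $\mathbf Y_2$ relative to $q$. Hence $\E(-\log\Lambda_2)^+\le\E[1/\Lambda_2]=1$. On the event $\mathcal E=\{i_3>L+\log(1+\sigma^2)\}$ we have $F=1$. Since $\ell_2\ge0$,
\begin{equation}\label{eq:G}
\E[F\ell_2]\ge\E[\mathbf 1_{\mathcal E}(L-i_2)]-1 .
\end{equation}

Let $\varphi$ and $\Psi$ be the standard Gaussian density and upper tail. Since $s\Psi(s)/\varphi(s)\to1$ as $s\to\infty$, we can fix $s$ such that
\begin{equation}\label{eq:s}
s\Psi(s)-\tfrac12\varphi(s)>K\bigl(\varphi(s)-s\Psi(s)\bigr).
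\end{equation}
We claim that $\E[F\ell_2]\ge K(1+D)$ for all $P$ once $\tau$ is large enough. If not, there are counterexamples with $\tau\to\infty$ and $p\to p_0\in[0,1]$. The normalized summands have fixed marginal laws and $n\ge\tau$, so Lyapunov's central limit theorem applies. It shows that $(i_2-L,i_3-L)/\sigma$ converges in law to $(N_2-s,N_3-s)$, where $N_2,N_3$ are jointly Gaussian, each standard, with correlation $p_0/2$. The second moments are bounded, so the expectations on the right of \eqref{eq:D} and \eqref{eq:G}, divided by $\sigma$, converge. Thus
\[
\limsup\frac{1+D}\sigma\le\varphi(s)-s\Psi(s),\qquad
\liminf\frac{\E[F\ell_2]}\sigma\ge s\Psi(s)-\frac{p_0}2\varphi(s),
\]
which contradicts \eqref{eq:s}.

Fix a sufficiently large $\tau$. Then $np\le\tau+1$ and $H(S|\mathbf Y_3)=L-nC_1+D\le(s+1)\sigma+2$. Both are bounded independently of $P$.

\section{Proof of Theorem~\ref{thm:gain}}\label{app:gain}

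\subsection{Achievability with feedback}

The strategy uses only $m_1$, $m_2$, and $m_5$. In these states the nodes can simulate smaller gains by scaling and adding noise, so we may take $a=b=1$ and $c=\gamma$. Put
\[
\eta_0=\frac{\log(1+c/2)}{\log(2+c)},
\]
and apply Lemma~\ref{lem:flag} with $K=4/\eta_0$. Let $V=S$ if $F=0$, and let $V$ be an erasure symbol if $F=1$. Write $H_k=H(V|\mathbf Y_k)$.

We have $H_3=\E[(1-F)\ell_3]$. Describing $V$ with probability $\frac12$ for the erasure and $\frac12\Pr(\cdot|\mathbf Y_2)$ for the other values shows that $H_2\le\log2+\E[(1-F)\ell_2]$. Since $\E\ell_2=\E\ell_3$,
\begin{equation}\label{eq:adv}
H_3-H_2\ge K(1+D)-2>0 .
\end{equation}

We use many independent blocks, each with its own codebook and index $S$, and code across them. By the Slepian--Wolf theorem \cite{SW}, an i.i.d.\ finite-valued sequence can be recovered from side information and random bin indices whose total rate exceeds the conditional entropy. The amounts below are in nats per block, and arbitrarily small rate margins are omitted.

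\begin{enumerate}
\item The source sends the blocks in state $m_1$, using $n$ slots for each.
\item The destination sends the flags ($\log2$ nats) to the source in state $m_5$, at rate $C_1$. The source now knows $V$.
\item The source broadcasts $H_2$ nats of bin index for $V$ at rate $C_1$. The relay recovers $V$.
\item In state $m_2$, the source and relay beamform $H_3-H_2$ further nats of bin index for $V$, with total power $P/2$. The source superimposes new data at power $P/2$ and rate $C(P/2)$. The destination first decodes the beam, at rate $r=C((1+c/2)P)-C(P/2)$, and then the new data. It recovers $V$.
\item The source sends $H(S|V,\mathbf Y_3)=H(S|\mathbf Y_3)-H_3$ nats of bin index for $S$ at rate $C_1$. The destination recovers $S$.
\end{enumerate}

All stages have fixed lengths. The error probability tends to zero and the powers concentrate, so some realization of the codebooks and bins is reliable with power $P+o(1)$ in each state. A vanishing fraction of silent slots restores the power constraint.

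The time and the information per block are
\[
T=n+\frac{\log2+H(S|\mathbf Y_3)-(H_3-H_2)}{C_1}+\frac{H_3-H_2}r,\qquad
I=\log M+\frac{H_3-H_2}r\,C(P/2).
\]
Hence $I-C_1T=\eta(H_3-H_2)-D-\log2$, where
\[
\eta=\frac{C((1+c/2)P)-C_1}r=\frac{\log(1+cp/2)}{\log(1+cp/2)-\log(1-p/2)}\ge\eta_0 .
\]
The last step uses $\log(1+cp/2)\ge p\log(1+c/2)$ and $-\log(1-p/2)\le p\log2$. By \eqref{eq:adv},
\[
I-C_1T\ge4(1+D)-2-D-\log2\ge1 .
\]
Finally, $C_1\ge p/2$ and $r\ge p/4$, so $T\le(7K'+2)/p$. Thus $I/T\ge C_1+\delta p$ with $\delta=1/(7K'+2)$. This proves part 1).

\subsection{Converse without feedback}

The network with gains $(g_+,g_+,c)$ can simulate the given one in states $m_1$ and $m_2$. After conditioning on the noise added in this simulation, we may take $a=b=1$ and $c\le\frac12$.

We let the destination imitate the relay, a device that goes back to \cite{Zhang}. Consider a slot $k$ in state $m_2$. The signal $U=\sqrt cX_2$ is a function of the relay's earlier observations in state $m_1$. Let $U'$ be the same function of the destination's observations in those slots. Given $W$, the input $X_1$ is fixed and $U,U'$ are i.i.d. Therefore $\E[X_1(U-U')]=0$ and $\E[UU']\ge0$, so
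\[
\E(X_1+U-U')^2\le\E X_1^2+2c\,\E X_2^2\le P_k ,
\]
where $P_k$ is the expected total power in the slot. Since the destination knows $U'$, we get $I(W;Y_3(k)|Y_3^{k-1})\le C(P_k)$. The same bound holds in state $m_1$. Concavity and Fano's inequality give part 2).

Part 3) follows from parts 1) and 2), because $C_{g_+}-C_{g_-}\le\frac{(g_+-g_-)P}{2(1+g_-P)}$.

\section{Proof of Theorem~\ref{thm:fd}}\label{app:fd}

The rate is achievable by \cite{CE}. For the converse, normalize $b=1$ and follow Appendix~\ref{app:ub}. Make every slot a private step of type 2, with $A_k=Y_2(k)$ and $B_k=Y_3(k)$. Fact \eqref{eq:rect} still holds, since the factor for $A_i$ involves only $A_i$, and the factor for $B_i$ is as in state $m_2$. Because $V_{jj}=A^{j-1}$ determines $X_2(j)$, Lemma~\ref{lem:cmp} applies to $A_j$ and $B_j-\sqrt cX_2(j)$. So \eqref{eq:strong} holds for every $j$.

Let $\hat X_1(j)=\E[X_1(j)|A^{j-1}]$, and write the time average of $\E(X_1-\hat X_1)^2$ as $(1-r^2)P$, with $r\in[0,1]$. The time average of $\E[X_1X_2]=\E[\hat X_1X_2]$ is then at most $rP$. Let $z$ be the average of the $z_k$. The arguments for \eqref{eq:first} and \eqref{eq:second} give
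\[
\tfrac1NI(W;Y_3^N)\le\min\{f_1(r)+\mu z;\ f_2(r)-z\},
\]
where $f_1(r)=C(a(1-r^2)P)$ and $f_2(r)=C((1+c+2r\sqrt c)P)$.

Since $a>1+c$, these two concave functions cross at a unique $r_*\in(0,1)$. For $\rho=\sqrt c/(ar_*)$, the function $\rho f_1+f_2$ is stationary, and hence maximal, at $r_*$. If $\rho\mu\le1$, the minimum above is therefore at most $f_1(r_*)$, which is the DF rate.

With $d=a-1$, the condition $\rho\mu\le1$ says that $r_*\ge r_0=\sqrt c/(ad)$. This is equivalent to $a(1-r_0^2)\ge1+c+2r_0\sqrt c$, that is, to
\[
d-c\ge\frac{c(2d+1)}{d^2(d+1)} .
\]
By hypothesis $c\le d-1$. The left side is then at least $1$. The right side is at most $1$, since $(d-1)(2d+1)\le d^2(d+1)$.

\section{Proof of Theorem~\ref{thm:mc}}\label{app:mc}

Let $t_l$ be the fraction of time spent in state $m_l$. Bounding the power received at each node gives the cut-set bounds
\[
R\le t_1C_a+(t_3+t_5)C_{a+c},\qquad R\le t_1C_b+(t_2+t_4)C_{b+c}.
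\]
Put $\rho=(C_{b+c}-C_b)/C_a$, so that $\rho C_a+C_b=C_{b+c}$. Then $(1+\rho)R\le\max\{C_{b+c},\rho C_{a+c}\}$. The hypothesis of part 1) says that this maximum is $C_{b+c}$, and $C_{b+c}/(1+\rho)=R_{MC}$. As $P\to\infty$, the left side of the hypothesis stays bounded while the right side diverges. This proves part 1).

Part 2) follows from $R_{MC}\le\CM\le\CF$, case 2b) of Theorem~\ref{thm:cap}, and \eqref{eq:sdf}.

For part 3), take $a=b=1$. The condition $c\le1+P$ is equivalent to $C_{1+c}\le2C_1$, and part 1) then gives $\CM=C_1$.

Suppose instead that $\eta=1-2C_1/C_{1+c}>0$. Use the blocks of Lemma~\ref{lem:flag} with $K=5/\eta$. Put $F_3=F$, and let $F_2$ be the same function of $\mathbf Y_2$. Let $U_k=S$ if $F_k=1$, and let $U_k$ be an erasure otherwise. Write $H'=H(U_3|\mathbf Y_2)$ and $H''=H(S|U_3,\mathbf Y_2)$. Then
\[
\E\ell_2\le H'+H''\le\E\ell_2+\log2,\qquad H''\le\E[(1-F)\ell_2],
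\]
so $H'\ge\E[F\ell_2]\ge K(1+D)$. After sending the blocks, code across them as in Appendix~\ref{app:gain}.

\begin{enumerate}
\item Each receiver sends its flags to the source at rate $C_1$.
\item The source conveys $U_k$ to node-$k$ at rate $C_1$. This takes $H(U_k|\mathbf Y_k)=\E[F\ell_3]\le1$ nats for each $k$.
\item The source and node-$3$ beamform $H'$ nats at rate $C_{1+c}$, from which node-$2$ recovers $U_3$. Symmetrically, node-$3$ recovers $U_2$.
\item The source broadcasts $H''$ nats at rate $C_1$, and both receivers recover $S$.
\end{enumerate}

If $T$ is the total time per block, then
\[
\log M-C_1T\ge\eta H'-D-2-3\log2>0 .
\]
Hence $\CM>C_1$.

\end{document}
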